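\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hw}{\mathcal H_\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Long geodesics through a K\"ahler metric.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generalized geodesic which is defined for all real times, and is a smooth K\"ahler potential at one time, is induced by a holomorphic vector field. Berndtsson proved this for geodesics that are smooth and strictly positive at all times, and examples of Darvas and McCleerey show that strict positivity cannot be omitted. We also show that a geodesic line of finite K-energy is induced by a holomorphic vector field exactly when the K-energy is affine along it.
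\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected compact manifold of complex dimension $n$ with a K\"ahler form $\omega$, and $\Hw$ is the space of smooth functions $v$ with $\omega+i\ddbar v>0$. If $I$ is an interval, we view a function $u_t(x)$ on $I\times X$ as a function of a complex variable $\tau$ and of $x$ by putting $t=\tau+\bar\tau$, so that $\partial u/\partial\tau=\dot u$. It is a (generalized) {\it geodesic} if it is locally bounded and $\omega$-plurisubharmonic in $(\tau,x)$, and
$$
\Omega:=\omega+i\ddbar_{\tau x}u
$$
satisfies $\Omega^{n+1}=0$. It is {\it regular} if moreover it is smooth and all $u_t$ lie in $\Hw$. We write $\omega_t=\omega+i\ddbar u_t$, and call a geodesic with $I=\R$ a {\it line}.

A line is {\it induced} by a holomorphic vector field $V$ if
\begin{equation}\label{induced}
V\rfloor\omega_t=i\dbar\dot u_t
\end{equation}
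in the sense of distributions on $\R\times X$. By Cartan's formula, the flow of $V$ then satisfies $F_\tau^*\omega_0=\omega_t$.

Berndtsson, \cite[Theorem 4.1]{B}, proved that regular lines are induced by holomorphic vector fields, and recorded the conjecture that all lines are. Darvas and McCleerey, \cite{DM}, disproved the conjecture. Some of their examples are even smooth on $\R\times X$, but the forms $\omega_t$ are then only semipositive. This leaves open the case of lines that meet the space of K\"ahler metrics itself. Our main result settles that case.

\begin{thm}\label{main}
Let $u_t$ be a line, and assume that $u_t\in\Hw$ for one value of $t$. Then $u_t$ is regular and is induced by a holomorphic vector field.
\end{thm}

Nothing is assumed at other times, not even continuity on $X$. The theorem also covers lines of finite energy, since by \cite{DM} such a line consists of bounded potentials as soon as it contains one.

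There is a version with multidimensional time. As in \cite{B}, a multidimensional geodesic is a locally bounded function $u_t(x)$, $t\in\R^m$, which is $\omega$-plurisubharmonic on $\C^m\times X$ and restricts to a geodesic on each straight line in $\R^m$.

\begin{cor}\label{multi}
If a multidimensional geodesic is defined on $\R^m$ and $u_0\in\Hw$, there are commuting holomorphic vector fields $V_1,\dots,V_m$ such that $\sum b_jV_j$ induces the line $u_{tb}$ for each $b\in\R^m$.
\end{cor}

For lines that avoid $\Hw$, the obstruction is measured by the Mabuchi K-energy $K$.

\begin{thm}\label{kenergy}
A line with $K(u_0)<\infty$ is induced by a holomorphic vector field if and only if $K(u_t)$ is an affine function of $t$.
\end{thm}

The corresponding statement for segments is false, by an example of Berman, \cite{Be3}; see \cite{Li} for positive results under further assumptions. Theorem \ref{kenergy} also answers, in the negative, the question in \cite{B} whether the curvature estimate proved there for the second derivative of $K$ holds for generalized geodesics.

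The proof in \cite{B} applies a theorem of Burns, \cite{Burns}, to the foliation defined by the kernel of $\Omega$. For a generalized geodesic no foliation is given, and most of our work goes into constructing a part of it. In Section 2 we show that differences of parallel lines behave like functions constant on the leaves, and we use envelopes to produce many such functions with bounded Laplacian. In Section 3 we obtain a continuous vector field, with holomorphic leaves, on the open set where their differentials have maximal rank. In Section 4 we prove that almost every leaf stays in this set for all time, and a Liouville argument of Burns' type then shows that the field is holomorphic. In Section 5 we extend it to $X$ by means of the K\"ahler-Ricci flow. The same device proves Theorem \ref{kenergy} in the last section.

\section{Parallel lines and first integrals.}

We fix a line $u$. For $c>0$, a {\it $c$-subgeodesic} is a locally bounded function $v_t(x)$ that is $c\omega$-psh in $(\tau,x)$. We put $\Omega_v=c\omega+i\ddbar_{\tau x}v$, and call $v$ a $c$-geodesic if $\Omega_v^{n+1}=0$. Products of currents are taken in the sense of Bedford and Taylor, \cite{BT}, and smooth decreasing approximations are provided by \cite{BK}.

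We use the following standard facts, see \cite{Da2}. Two bounded $c\omega$-psh functions are joined by a unique $c$-geodesic. It is uniformly Lipschitz in $t$ and majorizes every $c$-subgeodesic with smaller end values. The Aubin-Yau energy $\E$ is strictly increasing, convex along subgeodesics, and affine exactly along geodesics. By \cite{Da1}, a line satisfies $|u_t-u_{t'}|\leq L|t-t'|$ on all of $\R$. An inequality between quasi-psh functions that holds almost everywhere holds everywhere. Finally, integration by parts shows that a subgeodesic is a continuous curve in $W^{1,2}(X)$.

Let $\PP_c$ be the set of $c$-subgeodesics $v$ on $\R$ such that $v-cu$ is bounded on $\R\times X$. The union $\PP$ of these sets is a convex cone, invariant under translation in $t$. Let
$$
\D=\{v-w;\ v,w\in\PP_c\text{ for some }c\}.
$$
We think of the elements of this vector space as first integrals.

\begin{lma}\label{basic}
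(a) Each $v\in\PP_c$ is a $c$-geodesic, and $\Omega_{v^0}\wedge\dots\wedge\Omega_{v^n}=0$ for $v^0,\dots,v^n\in\PP$.

(b) If $g\in\D$ and $g_a\geq0$ for one $a$, then $g\geq0$. Hence $\sup|g|=\sup|g_a|$ for all $g\in\D$.

(c) $\D$ is an algebra, and for $g\in\D$ there is $v\in\PP$ such that $\Omega_v$ dominates $\pm i\ddbar g$ and $i\partial g\wedge\dbar g$ on $\C\times X$.
\end{lma}

\begin{proof}
The convex function $\E(v_t)$ is at bounded distance from an affine function, so it is affine. Applying this to $\sum v^j$ we get (a). If $g=v-w$ and $g_a\geq 0$, the energies of $\max(v,w)$ and $v$ differ by a bounded affine function that vanishes at $a$. So $\max(v,w)=v$, which is (b). In (c) we may assume $0\leq g=v-w\leq1$. Then $g^2+2w$ lies in $\PP_{2c}$, and its current is
$$
2g\,\Omega_v+2(1-g)\Omega_w+2i\partial g\wedge\dbar g.
$$
Both claims follow.
\end{proof}

\begin{lma}\label{invariance}
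Let $\theta\in\D$.

(a) For $v^1,\dots,v^n\in\PP$, the integral of $\theta\,\Omega_{v^1}\wedge\dots\wedge\Omega_{v^n}$ over $\{\tau\}\times X$ is independent of $\tau$.

(b) If $\theta\geq0$, $v\in\PP_c$ and $q$ is a $c$-subgeodesic on an interval, then $\int_X\theta_t(q_t-v_t)\omega_t^n$ is convex there.
\end{lma}

\begin{proof}
The integrals are continuous in $t$, and integration over $X$ commutes with $i\ddbar$. With $S=\Omega_{v^1}\wedge\dots\wedge\Omega_{v^n}$, Lemma \ref{basic} gives
$$
i\ddbar\theta\wedge S=0,\qquad i\partial\theta\wedge\dbar\theta\wedge S=0.
$$
So the integral in (a) is affine, and it is also bounded. For $S=\Omega^n$, the mixed terms in $i\ddbar(\theta(q-v))\wedge S$ vanish by Cauchy's inequality. What remains is $\theta\,\Omega_q\wedge S\geq0$, which proves (b).
\end{proof}

If $\varphi$ is a difference of bounded quasi-psh functions on $X$, we let $P_N(\varphi)$ be the largest $N\omega$-psh function below $\varphi$.

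\begin{lma}\label{envelope}
If $g\in\D$ and $N>0$, then $p_t:=P_N(Nu_t+g_t)$ belongs to $\PP_N$.
\end{lma}

\begin{proof}
Clearly $p-Nu$ is bounded. Write $g=v-w$ and let $q$ be the $N$-geodesic from $p_a$ to $p_b$. The inequality $q+w\leq Nu+v$ holds at $a$ and $b$. Since $Nu+v$ is a geodesic, it holds on $[a,b]$, and so $q\leq p$. Hence $\E(p_t)$ is concave on $\R$. Being at bounded distance from an affine function, it is affine. Thus $\E(q_t)=\E(p_t)$, and $p=q$ on $[a,b]$.
\end{proof}

For a bounded $c\omega$-psh function $v$ on $X$ we put
$$
v^{[N]}:=-P_N(-v).
$$
Then $v\leq v^{[N]}\leq\sup v$, and $v^{[N]}$ decreases with $N$. The proof of the next lemma follows Berman, \cite{Be2}. The point is that only a one-sided bound on the obstacle is needed.

\begin{lma}\label{regularize}
(a) $|i\ddbar v^{[N]}|\leq C$, where $C$ depends only on $\omega$, $c$, $N$ and a bound for $|v|$.

(b) For almost every $x$, we have $v^{[N]}(x)=v(x)$ when $N$ is large.
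\end{lma}

\begin{proof}
Assume first that $v$ is smooth. By \cite{Be2}, the solutions of
$$
(\omega')^n=e^{\beta(w+v)}\omega^n,\qquad\omega'=N\omega+i\ddbar w>0,
$$
tend uniformly to $P_N(-v)$ as $\beta\to\infty$. Put $y=\tr_\omega\omega'$. Since $\Delta_\omega(w+v)\geq y-n(N+c)$, the Aubin-Yau inequality gives
$$
\Delta_{\omega'}(\log y-Bw/N)\geq\beta\big(1-n(N+c)/y\big)-Bn/N,
$$
where $B$ depends only on $\omega$. For large $\beta$ we get $y\leq2n(N+c)$ at a maximum point of $\log y-Bw/N$. This bounds $y$ everywhere and proves (a).

At a maximum point of $w+v$ we have $\omega'\leq(N+c)\omega$, so $e^{\beta(w+v)}\leq(N+c)^n$ on $X$. This density has mean value $N^n$ and tends to zero where $v^{[N]}>v$. Hence
\begin{equation}\label{contact}
\int_{\{v^{[N]}=v\}}\omega^n\geq\Big(\frac N{N+c}\Big)^n\int_X\omega^n.
\end{equation}

In general, take smooth $c\omega$-psh functions $v_j$ decreasing to $v$. Dini's lemma gives $P_N(-v)+v_j\leq\epsilon$ for large $j$, so $v_j^{[N]}$ decreases to $v^{[N]}$, and (a) follows. A point that lies in infinitely many of the sets $\{v_j^{[N]}=v_j\}$ lies in $\{v^{[N]}=v\}$. So \eqref{contact} persists, and it implies (b).
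\end{proof}

To prove Theorem \ref{main} we may translate $t$ and change the reference form. {\it From here to the end of Section 4 we assume that $u_0=0$.} Let
$$
\A=\{f\in\D;\ i\ddbar f_0\text{ is bounded on }X\}.
$$
For $f\in\A$, the Calder\'on-Zygmund inequality gives $\|f_0\|_{W^{2,p}}\leq Cp$ for $p\geq2$. In particular $f_0$ is of class $C^1$.

\begin{prop}\label{A}
(a) If $f\in\A$ and $\pm i\ddbar f_0\leq N\omega$, then $Nu\pm f\in\PP_N$.

(b) The set $\A_N=\{f_0;\ f\in\A,\ |f_0|\leq N,\ \pm i\ddbar f_0\leq N\omega\}$ is compact in $C^1(X)$.

(c) If $v\in\PP$ and $a\in\R$, then $v_a=g_0$ and $v_a^{[N]}=f_0$ for some $g\in\D$ and $f\in\A$.
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{envelope} to $\pm f$. The element $p-Nu\mp f$ of $\D$ vanishes at $t=0$, hence identically.

(b) The set is relatively compact in $C^1$. If a sequence $f^j_0$ in it converges, then $Nu\pm f^j$ converge uniformly on $\R\times X$ by Lemma \ref{basic}(b). By (a), the limits lie in $\PP_N$.

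(c) If $v\in\PP_c$, take $g_t=v_{t+a}-cu_t$ and $f_t=Nu_t-P_N(Nu_t-g_t)$.
\end{proof}

\section{A vector field on an open set, and its leaves.}

Let $E_x$ be the complex span of the covectors $\partial f_0(x)$, $f\in\A$, and let $E^0_x\subset T^{1,0}_x$ be its annihilator. Put
$$
k=\max_x\dim E_x,\qquad U=\{x;\ \dim E_x=k\}.
$$
The set $U$ is open and not empty. The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. So Lemma \ref{regularize}(b) and Proposition \ref{A}(c) give, for $v$ in $\PP$ or in $\D$ and for each $a$,
\begin{equation}\label{span}
\partial v_a(x)\in E_x\quad\text{for almost every }x\in X.
\end{equation}

\begin{prop}\label{field}
There are a continuous $(1,0)$-vector field $V$ and a bounded real $C^1$-function $H$ on $U$ such that

(a) locally, $\|\nabla V\|_{L^p}\leq Cp$ for $p\geq2$;

(b) $Vu_t=\dot u_t-H$, and $Vg_t=\dot g_t$ for $g\in\D$, almost everywhere on $\R\times U$;

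(c) $V\rfloor\omega=i\dbar H$;

(d) $\dbar V$ takes its values in $E^0$, and $[V,\bar V]=0$.
\end{prop}

\begin{proof}
We work in a small ball where $\partial f^1_0,\dots,\partial f^k_0$ is a frame for $E$, with $f^j\in\A$. Let $g\in\D$, and let $h$ stand for any one of $f^1,\dots,f^k,g$. Choose $v\in\PP$ so that $\Omega_v$ dominates $\Omega$, $\pm i\ddbar h$ and $i\partial h\wedge\dbar h$.

{\it Step 1: a null vector independent of $t$.} Integrating the coefficients of $\Omega_v$ against $e^{-|t|}/2$ we get a semipositive $(n+1)\times(n+1)$ matrix $M$ of measures on the ball. The function
$$
\tilde v_t=\frac12\int e^{-|a|}v_{t+a}\,da
$$
lies in $\PP$, and $\Omega_{\tilde v}\geq e^{-|t|}M$. Since $\Omega_{\tilde v}^{n+1}=0$, mollification and Fatou's lemma show that the absolutely continuous part $M_{ac}$ has zero determinant almost everywhere. Let $\lambda\,\partial/\partial\tau-V$ be a nonzero null vector of $M_{ac}(x)$.

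For $\sigma\in C_c^\infty(\R)$ write $h^\sigma=\int\sigma h_t\,dt$ and $\dot h^\sigma=\int\sigma\dot h_t\,dt=-h^{\sigma'}$, and similarly for $u_t$ and $\omega_t$. A Hermitian matrix that lies between $-CM_{ac}$ and $CM_{ac}$ annihilates the null vector. Hence, almost everywhere,
\begin{equation}\label{kernel}
Vh^\sigma=\lambda\dot h^\sigma,\qquad
V\rfloor(i\ddbar h^\sigma)_{ac}=\lambda i\dbar\dot h^\sigma,\qquad
V\rfloor\omega^\sigma_{ac}=\lambda i\dbar\dot u^\sigma.
\end{equation}
We write $\sigma\to\delta$ when $\sigma$ runs through a sequence of probability densities supported in $(0,1/j)$. Then $h^\sigma\to h_0$ and $u^\sigma\to0$ in $W^{1,2}$, while $\dot h^\sigma$ and $\dot u^\sigma$ tend boundedly to the right derivatives $\dot h_0$ and $\dot u_0$. We pass to subsequences to get convergence almost everywhere.

{\it Step 2: identification of $V$.} If $Z$ is a continuous $(1,0)$-field of class $W^{1,2}$, and $\varphi$ is a difference of bounded quasi-psh functions, then
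\begin{equation}\label{leibniz}
i\dbar(Z\varphi)=Z\rfloor i\ddbar\varphi+i\,\partial\varphi\circ\dbar Z,
\end{equation}
as one sees by smoothing $Z$. The bundle $E^0$ has a frame of such fields $Z$. By \eqref{span}, $Zu^\sigma=Z\dot u^\sigma=0$. So \eqref{leibniz} shows that $Z\rfloor i\ddbar u^\sigma$ tends to zero in $L^1$ as $\sigma\to\delta$, and the last equation in \eqref{kernel} gives $\omega^\sigma_{ac}(V,\bar Z)=0$. In the limit, using also the first equation in \eqref{kernel}, we find
\begin{equation}\label{determine}
V\perp E^0,\qquad Vf^j_0=\lambda\dot f^j_0,\quad j=1,\dots,k.
\end{equation}
If $\lambda=0$ this forces $V=0$. So we may normalize $\lambda=1$. Then \eqref{determine} determines $V$, and shows that it is locally bounded and independent of $g$. The first equation in \eqref{kernel} now gives $Vg_t=\dot g_t$ for every $g\in\D$. In particular $V$ does not depend on the frame. Taking $g_t=u_{t+a}-u_t$ we see that $\dot u_t-Vu_t$ is independent of $t$, and letting $\sigma\to\delta$ we identify it with $H:=\dot u_0$. This proves (b).

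{\it Step 3: regularity.} By Proposition \ref{A}(a), $\pm i\ddbar(f^j)^\sigma\leq N\omega^\sigma$ when $\sigma\geq0$. Since $V$ is bounded, \eqref{kernel} gives the inequality of measures
$$
|\dbar\dot u^\sigma|+\sum_j|\dbar(\dot f^j)^\sigma|\leq C\tr_\omega\omega^\sigma.
$$
As $\sigma\to\delta$, the right hand side tends weakly to $Cn$. So the real functions $H$ and $\dot f^j_0$ are locally Lipschitz, after a change on a null set. By \eqref{determine}, $V$ is a smooth function of $x$, $\partial f_0^j$ and $\dot f_0^j$. It is therefore continuous and satisfies (a).

We may now take $Z=V$ in \eqref{leibniz}. Apply $i\dbar$ to $Vu^\sigma=\dot u^\sigma-H$ and to $Vh^\sigma=\dot h^\sigma$, and compare the absolutely continuous parts with \eqref{kernel}. This gives
$$
i\,\partial u^\sigma\circ\dbar V=V\rfloor\omega-i\dbar H,\qquad\partial h^\sigma\circ\dbar V=0.
$$
Letting $\sigma\to\delta$ we get (c) and the first part of (d). Since $V\perp E^0$, we have $\partial H\in E$, and so $\partial H\circ\dbar V=0$. In a unitary frame this reads $\sum_lH_lH_{\bar l\bar j}=0$. By the symmetry of the Hessian, it says that $\bar V$ annihilates the coefficients of $V$ in holomorphic coordinates. Hence $[V,\bar V]=0$.
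\end{proof}

By (a) and Morrey's inequality, $V$ is locally log-Lipschitz. So the real fields $V+\bar V$ and $i(V-\bar V)$ have unique continuous local flows $G_r$ and $G'_s$ in $U$. We put
$$
F_{r+is}=G'_s\circ G_r
$$
where this is defined. Results like the next one are known in greater generality, see \cite{ANS} and \cite{CT}. We include the short proof that is available here.

\begin{lma}\label{flow}
Let $p\geq4n$. Near each point of $U$, and for small $\tau$ and $\tau'$, the maps $F_\tau$ are bounded in $W^{1,p}$, we have $F_{\tau+\tau'}=F_\tau\circ F_{\tau'}$, and $F_\tau(x)$ is holomorphic in $\tau$ with derivative $V(F_\tau x)$.
\end{lma}

\begin{proof}
Let $Y=\zeta V+\bar\zeta\bar V$, $|\zeta|=1$. Cut $Y$ off in a coordinate ball $B$ and mollify. By Proposition \ref{field}(a), the resulting fields satisfy $\int_Be^{\kappa|\nabla Y_\epsilon|}\leq C$ for some $\kappa>0$. Let $G^\epsilon_r$ be their flows, and let $m$ be the supremum of $\int_B|DG^\epsilon_r|^p$ over $|r|\leq\kappa/2p$. The inequalities of Gronwall and Jensen give
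$$
|DG_r^\epsilon|^p\leq\frac1r\int_0^re^{\kappa|\nabla Y_\epsilon|/2}\circ G^\epsilon_a\,da.
$$
Integrate over $B$ and change variables. The Jacobian is at most $|DG^\epsilon_{-a}|^{2n}$, so Cauchy's inequality gives $m\leq Cm^{2n/p}$. Thus $m$ is bounded independently of $\epsilon$, and the flow of $Y$ is bounded in $W^{1,p}$. In particular its Jacobians are bounded in $L^2$. Hence the chain rule along trajectories extends, almost everywhere, from smooth functions to functions in $W^{1,2}$.

Now take $Y=V+\bar V$ and $Y'=i(V-\bar V)$. We have
$$
Y'_\epsilon\circ G^\epsilon_r-DG^\epsilon_r\,Y'_\epsilon=\int_0^r\big(DG^\epsilon_{r-a}[Y_\epsilon,Y'_\epsilon]\big)\circ G^\epsilon_a\,da.
$$
Near the center of $B$ the bracket tends to zero in every $L^q$, $q<\infty$. By H\"older's inequality the right hand side tends to zero in $L^1$, so $DG_r\,Y'=Y'\circ G_r$. By the chain rule, $s\mapsto G_rG'_s(x)$ is then a trajectory of $Y'$ for almost every $x$. By uniqueness and continuity, the flows commute. The remaining claims follow, since $F_\tau$ is now the time one map of $\tau V+\bar\tau\bar V$.
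\end{proof}

Suppose $F_\tau(x)$ is defined for $\tau$ in a closed rectangle around $0$ with sides parallel to the axes. This is an open condition on $x$. Subdividing the rectangle, we see that the {\it leaf} $\tau\mapsto F_\tau(x)$ is holomorphic, and that $F_\tau$ is locally a finite composition of maps as in the lemma. Since $p>2n$, the map $F_\tau$ and its inverse are differentiable almost everywhere and preserve null sets. Integrating Proposition \ref{field}(b) along trajectories, we get for each $\tau$, almost everywhere,
\begin{equation}\label{transport}
g_{-t}\circ F_\tau=g_0\quad(g\in\D),\qquad u_{-t}\circ F_\tau=-\int_0^tH\circ F_{a/2}\,da.
\end{equation}
Moreover $VH=|V|^2$ is real. So $H\circ F_\tau$ depends only on $t$, and its derivative in $t$ is $|V|^2\circ F_\tau$.

Let $I_x$ be the maximal interval of $t$ on which $F_{t/2}(x)$ is defined in $U$.

\begin{prop}\label{leaves}
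(a) The flow $F_{is}$ is complete on $U$, so the leaf through $x$ is defined on the whole strip $t\in I_x$.

(b) Let $f^1,\dots,f^k\in\A$. For almost every $x$ at which the $\partial f^j_0$ are independent,
$$
|\partial f^1_{-t}\wedge\dots\wedge\partial f^k_{-t}|(F_{t/2}x)\geq e^{-C_x(1+|t|)}\qquad\text{for all rational }t\in I_x.
$$

(c) If $I_x=\R$ for almost every $x\in U$, then $V$ is holomorphic on $U$.
\end{prop}

\begin{proof}
We work on a rectangle as above. For almost every $x$, the differential $\Phi(\tau)=D_xF_\tau$ is holomorphic in $\tau$. More precisely, there is a holomorphic $\Phi$ which, for each fixed $\tau$, equals the differential at almost every $x$. For small $\tau$ this follows by expanding the bounded holomorphic map $\tau\mapsto F_\tau\in W^{1,p}$ in a power series, and in general by composition.

For a real tangent vector $\xi$ at $x$, let $J(\tau)$ be the $(1,0)$-part of $\Phi(\tau)\xi$. Differentiating $\partial F/\partial\tau=V\circ F$ we get
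\begin{equation}\label{jacobi}
\nabla_{\bar\tau}J=0,\qquad\nabla_\tau J=AJ+\mu\bar J,
\end{equation}
where $A=\nabla^{1,0}V$ and $\mu=\dbar V$. By Proposition \ref{field}(c), $A$ is Hermitian and $\mu$ is symmetric. By Fubini's theorem, both are locally square integrable along almost every leaf. At an isolated zero of a holomorphic section $J$, the quotient $|\nabla_\tau J|/|J|$ is not square integrable. So $J$ has no zeros if $\xi\neq0$, that is, $\Phi(\tau)$ is invertible for all $\tau$. Then \eqref{jacobi} shows that $A$ and $\mu$ are smooth along the leaf, up to a null set.

Let $\eta^j(\tau)$ be the $(1,0)$-part of the real covector $df^j_0(x)\circ\Phi(\tau)^{-1}$. By \eqref{transport}, for each $\tau$ it equals $\partial f^j_{-t}(F_\tau x)$ for almost every $x$. So $\eta^j\circ\mu=0$, by \eqref{span} and Proposition \ref{field}(d). Differentiating the constant $2\operatorname{Re}\eta^j(J)$ with respect to $\tau$ gives
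$$
(\nabla_\tau\eta^j+\eta^j\circ A)(J)+\overline{(\nabla_{\bar\tau}\eta^j)(J)}=0
$$
for all $J$. Hence $\nabla_{\bar\tau}\eta^j=0$ and $\nabla_\tau\eta^j=-\eta^j\circ A$. It follows that $\alpha=\eta^1\wedge\dots\wedge\eta^k$ is holomorphic, and has no zeros if $\alpha(0)\neq0$. Since $A$ is Hermitian, $\partial|\alpha|^2/\partial\tau$ is real. So $|\alpha|$ depends only on $t$.

In particular, the continuous function $|\partial f^1_0\wedge\dots\wedge\partial f^k_0|$ is invariant under $F_{is}$. Its nonzero level sets are compact subsets of $U$, which proves (a). Next, since $\omega$ has bounded curvature,
$$
\frac{d^2}{dt^2}\log|\alpha|^2\geq-C|V|^2=-C\frac d{dt}H(F_{t/2}x).
$$
As $H$ is bounded, two integrations give (b).

For (c), let $\Lambda_\tau\subset T_x\otimes\C$ be the preimage of $T^{0,1}$ under $\Phi(\tau)$. It depends holomorphically on $\tau\in\C$, and $\Lambda_\tau\cap\bar\Lambda_\tau=0$. Along the imaginary axis, \eqref{jacobi} reads $\nabla_sJ=i(AJ+\mu\bar J)$. By the symmetries of $A$ and $\mu$, the map $\Phi(is)$ preserves $\omega$. So $\Lambda_\tau$ is Lagrangian for imaginary $\tau$, and hence for all $\tau$. Therefore the Hermitian form
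$$
i\omega(\xi,\bar\xi)=|\xi^{0,1}|^2-|\xi^{1,0}|^2
$$
is nondegenerate on every $\Lambda_\tau$. It is positive on $\Lambda_0=T^{0,1}_x$, so by continuity it is always positive. Thus $\Lambda_\tau$ is the graph of a contraction $T^{0,1}_x\to T^{1,0}_x$ that is entire in $\tau$, and by Liouville's theorem it is constant. This means that $\Phi(\tau)$ is complex linear, so $\mu=0$ along almost every leaf. Since the flow preserves null sets, $\dbar V=0$.
\end{proof}

\section{Almost every leaf is entire.}

Proposition \ref{leaves}(b) would keep the leaves in a compact part of $U$ if the functions $f^j_{-t}$ had bounded Laplacian. We will show that along almost every leaf they can be replaced by such functions. The first step compares null sets at different times, and uses that $k$ is the maximal rank.

\begin{lma}\label{null}
Let $e^N$ be a decreasing sequence of nonnegative elements of $\D$, and let $a\in\R$. Assume that at almost every point of $X$, $e^N_a=0$ for large $N$. Then at almost every point of $U$, $e^N_0=0$ for large $N$.
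\end{lma}

\begin{proof}
We begin with a remark on approximation on $X$. Let $h$ be a difference of bounded quasi-psh functions. Regularizing both terms by decreasing sequences gives smooth functions $h_j$. Call a K\"ahler form $\Theta=M\omega+i\ddbar w$ {\it admissible} if $\Theta\geq\omega$ and $|w|\leq M$, where $M$ is a fixed large constant. The formula in the proof of Lemma \ref{basic}(c) shows that any fixed number of forms $\pm i\ddbar h_j$ and $i\partial h_j\wedge\dbar h_j$ are dominated by an admissible $\Theta$, with $M$ independent of the indices. If $\Theta$ dominates $\pm i\ddbar h_j$ and $\pm i\ddbar h_l$, integration by parts gives
\begin{equation}\label{capacity}
\int_X|\partial(h_j-h_l)|^2_\Theta\,\Theta^n\leq C\int_X|h_j-h_l|\,\Theta^n.
\end{equation}
This tends to zero as $j,l\to\infty$, uniformly in $\Theta$, because decreasing sequences converge in capacity, \cite{BT}. Changing one factor at a time and using Cauchy's inequality, we conclude that any wedge product of factors $\partial h_j$ and $\dbar h_j$, for various $h$, converges in $L^1$. The limit is the pointwise product.

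Now take $f^1,\dots,f^k\in\A$ and put $R_t=\bigwedge_{j=1}^k i\partial f^j_t\wedge\dbar f^j_t$, a positive form on $X$ with $L^1$ coefficients. We claim that for every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{ac}
\int_X\theta_aR_a\wedge\omega_a^{n-k}\leq\epsilon+C_\epsilon\int_X\theta_aR_a\wedge\omega^{n-k}
\end{equation}
for all $\theta\in\D$ with $0\leq\theta\leq1$. We may assume $k<n$.

Let $\varphi_j\in\Hw$ decrease to $u_a$, and let $Q_j(\theta)$ be the left hand side of \eqref{ac} with $u_a$ replaced by $\varphi_j$. Then $Q_j(\theta)$ tends to the left hand side, and $\omega+i\ddbar\varphi_j\leq C_j\omega$. So it suffices to show that the convergence is uniform in $\theta$. We have
$$
Q_j(\theta)-Q_l(\theta)=\int_X\theta_aR_a\wedge i\ddbar(\varphi_j-\varphi_l)\wedge\Gamma,
$$
where $\Gamma$ is a sum of products of $\omega+i\ddbar\varphi_j$ and $\omega+i\ddbar\varphi_l$. Let $\theta^{(m)}$ and $R^{(m)}$ be obtained by regularizing $\theta_a$ and the $f^j_a$. After composing with a fixed smooth function that is the identity near $[0,1]$, we may assume $|\theta^{(m)}|\leq2$. By Stokes' theorem,
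$$
|Q_j(\theta)-Q_l(\theta)|=\lim_{m\to\infty}\Big|\int_X\big(\partial\theta^{(m)}\wedge R^{(m)}+\theta^{(m)}\partial R^{(m)}\big)\wedge\dbar(\varphi_j-\varphi_l)\wedge\Gamma\Big|.
$$
The form $\partial\theta^{(m)}\wedge R^{(m)}$ tends in $L^1$ to $\partial\theta_a\wedge R_a$, which is zero by \eqref{span}, since $\dim E_x\leq k$ everywhere. The form $\theta^{(m)}\partial R^{(m)}\wedge\Gamma$ has uniformly bounded norm with respect to an admissible $\Theta$ chosen for $\varphi_j$, $\varphi_l$ and the regularized $f_a^1,\dots,f_a^k$. This $\Theta$ does not involve $\theta$. So \eqref{capacity} gives the uniform convergence, and \eqref{ac} is proved.

Since $i\partial f\wedge\dbar f=\frac12i\ddbar f^2-f\,i\ddbar f$ and $\D$ is an algebra, Lemma \ref{invariance}(a) shows that the left hand side of \eqref{ac} equals $\int\theta_0R_0\wedge\omega^{n-k}$. Take $\theta=1-(1-e^N/C)^m$, with $C>\sup e^N$, and let $m\to\infty$. We get
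$$
\int_{\{e^N_0>0\}}R_0\wedge\omega^{n-k}\leq\epsilon+C_\epsilon\int_{\{e^N_a>0\}}R_a\wedge\omega^{n-k}.
$$
Let $N\to\infty$ and then $\epsilon\to0$. This gives the conclusion on the set where $R_0\neq0$, and countably many such sets cover $U$.
\end{proof}

Fix $v\in\PP_c$. By Proposition \ref{A}(c) and translation in $t$, there is for each $a$ and $N$ an element $e^{a,N}$ of $\D$ whose value {\it at time $a$} is
$$
e^{a,N}_a=v_a^{[N]}-v_a.
$$
By Lemma \ref{basic}(b) it is unique, nonnegative and decreasing in $N$. By Lemmas \ref{regularize}(b) and \ref{null}, at almost every point of $U$ we have $e^{a,N}_0=0$ for large $N$. We need this locally uniformly in $a$.

\begin{lma}\label{uniform}
Let $T>0$. For almost every $x\in U$ there is an integer $N$ such that $e^{a,N}_0(x)=0$ for all rational $a\in[-T,T]$.
\end{lma}

\begin{proof}
Put $e=e^{T,N}+e^{-T,N}$. As $N$ grows, the sets $\{e_0=0\}$ exhaust almost all of $U$. So it is enough to find $N'$ such that, for each $a\in[-T,T]$, the function $e^{a,N'}_0$ vanishes almost everywhere on $\{e_0=0\}$.

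Let $q_{\pm T}=P_c(v_{\pm T}^{[N]})$. These functions lie between $v_{\pm T}$ and $v^{[N]}_{\pm T}$. They have bounded Laplacian, by Lemma \ref{regularize}(a) with the roles of $c$ and $N$ exchanged. Let $q$ be the $c$-geodesic joining them, so that $q\geq v$. By a theorem of He, \cite{He}, a geodesic whose end points have bounded Laplacian has uniformly bounded Laplacian on $X$. Thus $i\ddbar q_a\leq N'\omega$ for all $a$, and hence $v_a^{[N']}\leq q_a$.

Let $\theta=(1-e/C)^m$, with $C>\sup e$. Then $\theta e\leq C/m$, and $q-v\leq e$ at $t=\pm T$. The two parts of Lemma \ref{invariance} now give
$$
\int_X\theta_0\,e_0^{a,N'}\omega^n=\int_X\theta_a\,e_a^{a,N'}\omega_a^n\leq\int_X\theta_a(q_a-v_a)\omega_a^n\leq\frac Cm\int_X\omega^n.
$$
Since $\theta_0=1$ where $e_0=0$, the claim follows when $m\to\infty$.
\end{proof}

\begin{prop}\label{entire}
For almost every $x\in U$ we have $I_x=\R$, and $V$ is holomorphic on $U$.
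\end{prop}

\begin{proof}
Consider an open set where $\partial f^1_0,\dots,\partial f^k_0$ are independent, with $f^j\in\A$, and write $f^j=v^j-w^j$ with $v^j,w^j\in\PP$. Fix $T$ and apply Lemma \ref{uniform} to these $2k$ elements of $\PP$. By \eqref{transport}, $e_{-t}^{-t,N}(F_{t/2}x)=e_0^{-t,N}(x)$. So for almost every $x$ there is an $N$ such that
$$
(v^j_{-t})^{[N]}=v^j_{-t}\quad\text{and}\quad(w^j_{-t})^{[N]}=w^j_{-t}\quad\text{at the point }F_{t/2}(x),
$$
for all rational $t\in I_x\cap[-T,T]$. After discarding another null set of $x$, the gradients also agree at these points. Hence $\partial f^j_{-t}=\partial h^j$ at $F_{t/2}(x)$, where
$$
h^j=(v^j_{-t})^{[N]}-(w^j_{-t})^{[N]}.
$$
By Lemma \ref{regularize}(a) and Proposition \ref{A}(c), $h^j\in\A_M$ for some $M$ independent of $t$. By Proposition \ref{leaves}(b), there is then an $\epsilon>0$ such that all these points $F_{t/2}(x)$ lie in
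$$
\{y\in X;\ |\partial h^1\wedge\dots\wedge\partial h^k|(y)\geq\epsilon\text{ for some }h^1,\dots,h^k\in\A_M\}.
$$
By Proposition \ref{A}(b) this is a compact subset of $U$. So $I_x$ has no end point in $(-T,T)$. As $T$ is arbitrary, $I_x=\R$ almost everywhere, and Proposition \ref{leaves}(c) applies.
\end{proof}

\section{Extending the vector field.}

We first describe a smoothing procedure that applies to any line $u$. Choose $r_0>0$ so that $\vartheta_r=\omega-r\Ric\omega$ is K\"ahler for $0\leq r\leq r_0$. For each $t$, let $\Psi^r_t$ be the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial\Psi}{\partial r}=\log\frac{(\vartheta_r+i\ddbar\Psi)^n}{\omega^n},\qquad\Psi^0_t=u_t.
\end{equation}
We use the following results of Guedj and Zeriahi, \cite{GZ}, which extend work of Song and Tian. If potentials in $\Hw$ decrease to a bounded $\omega$-psh function, their flows decrease to a solution that depends only on the limit, and that tends to it in $L^1$ as $r\to0$. For $0<a\leq r\leq r_0$, all derivatives of these flows are bounded, and their metrics are uniformly positive, in terms of $a$ and the supremum norm of the initial data. The maximum principle gives $|\Psi^r_t-\Psi^r_{t'}|\leq L|t-t'|$.

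Fix a bounded open interval $I$. Near $\bar I$, the line $u$ is a decreasing limit of smooth subgeodesics $u_j$ with values in $\Hw$. (Apply \cite{BK} over an annulus and average over rotations. The small loss of positivity is removed by scaling and adding a small multiple of $t^2$.) Let $\Psi_j$ be their flows. Jensen's inequality in $r$, applied to \eqref{krf} for $\Psi_j$, gives in the limit
\begin{equation}\label{jensen}
\int_Xe^{(\Psi^r_t-u_t)/r}\omega^n\leq C,
\end{equation}
with $C$ independent of $t\in\R$.

Define $V_j$ and $c(\Psi_j)$ by
$$
V_j\rfloor(\vartheta_r+i\ddbar\Psi_j)=i\dbar\dot\Psi_j,\qquad c(\Psi_j)=\ddot\Psi_j-|V_j|^2,
$$
where dots are still derivatives in $t$, and norms refer to the evolving metric. The Hermitian form $\Omega^r_j=\vartheta_r+i\ddbar_{\tau x}\Psi^r_j$ takes the value
\begin{equation}\label{schur}
c(\Psi_j)+|Y-V_j|^2
\end{equation}
on the vector $\partial/\partial\tau-Y$. Differentiating \eqref{krf}, we find that $\dot\Psi_j$ solves the heat equation, and that $(\partial_r-\Delta)\ddot\Psi_j=-|\ddbar\dot\Psi_j|^2$. Together with Bochner's formula this gives the evolution equation of Berman, \cite{Be1},
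\begin{equation}\label{heat}
(\partial_r-\Delta)\,c(\Psi_j)=|\dbar V_j|^2.
\end{equation}
Hence $c(\Psi_j)\geq0$, and $\Omega^r:=\vartheta_r+i\ddbar_{\tau x}\Psi^r\geq0$ on $\C\times X$.

The functions $\Psi_j$ are convex in $t$, so $\dot\Psi_j$ is bounded on $I$ and tends to $\dot\Psi$ almost everywhere. By the heat equation, all derivatives of $\dot\Psi_j$ along $X$ are bounded for $r\geq a>0$. So for each $r>0$ and almost every $t$, the fields $V_j$ converge, boundedly and in $C^\infty(X)$, to a field $V^r_t$ with
\begin{equation}\label{gradient}
V^r_t\rfloor(\vartheta_r+i\ddbar\Psi^r_t)=i\dbar\dot\Psi^r_t.
\end{equation}

\begin{lma}\label{strong}
Assume that $\min_Xc(\Psi_j^{r_0})$ tends to zero in $L^1_{loc}(I)$. Then $V^r_t$ is holomorphic on $X$ for almost every $(r,t)\in(0,r_0)\times I$. If these fields are almost all equal to one field $V$, then \eqref{induced} holds on $I\times X$.
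\end{lma}

\begin{proof}
Let $0<a<b<r_0$. By Harnack's inequality, the heat kernels from a time in $[a,b]$ to time $r_0$ have a positive lower bound independent of $j$ and $t$. Duhamel's formula for \eqref{heat} then gives
$$
\int_a^b\!\!\int_X|\dbar V_j|^2\omega^n\,dr\leq C\min_Xc(\Psi_j^{r_0}).
$$
This proves the first claim. The second follows by letting $r\to0$ in \eqref{gradient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We return to the case $u_0=0$. By Proposition \ref{entire}, $F$ is holomorphic on its domain $\mathcal O\subset\C\times U$, and the set $U_\infty$ of points with entire leaves has full measure in $U$. The second formula in \eqref{transport} now holds everywhere. It shows that $u$ is smooth on $\mathcal O$, and that $\Omega$ vanishes on the curves $\ell_x(\tau)=(-\tau,F_\tau x)$, which fill out $\mathcal O$. Fix $r\in(0,r_0]$ and put
$$
\chi(\tau,x)=\frac1r(\Psi^r-u)(\ell_x(\tau))+\log\frac{F_\tau^*\omega^n}{\omega^n}(x).
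$$
For fixed $x$, the $i\ddbar$ of the last term is $-\ell_x^*\Ric\omega$. Hence
$$
i\ddbar_\tau\chi=\frac1r\,\ell_x^*\Omega^r\geq0.
$$
For a compact set $S\subset U_\infty$, the function $\int_Se^\chi\omega^n$ is therefore subharmonic on $\C$. Since $F_\tau$ is injective, \eqref{jensen} shows that it is bounded, so it is constant. As $S$ is arbitrary and $\chi$ is continuous, $\chi(\tau,x)=\chi(0,x)$ on $\mathcal O$.

It follows that $\Psi^r$ is smooth on $\mathcal O$, and that $\Omega^r$ vanishes on $\partial/\partial\tau-V$ there. By \eqref{schur}, this means that $c(\Psi^r)=0$ and $V^r_t=V$ on $\mathcal O$.

Fix $x_0\in U_\infty$. Given $I$, choose a ball $B$ around $x_0$ such that $\mathcal O$ contains $I\times B$. There the nonnegative functions $c(\Psi_j^{r_0})$ tend to zero as distributions, and hence in $L^1_{loc}$. By Lemma \ref{strong}, almost all $V^r_t$ are holomorphic on $X$. They agree with $V$ near $x_0$, so they are all the same field, which does not depend on $I$. By the lemma again, this field induces $u$.

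Finally, $\omega_t=F_{t/2}^*\omega$ is now a smooth family of K\"ahler forms. So $u$ is smooth up to the addition of a function of $t$, and that function is smooth because $\E(u_t)$ is affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
Assume $u_0=0$. By Theorem \ref{main}, each line $u_{tb}$ is regular and induced by a field $V_b$, whose Hamiltonian $H_b$ is the derivative of $u$ at $0$ in the direction $b$. A convex function that has partial derivatives at a point is differentiable there, so $H_b$ and $V_b$ are linear in $b$. Moreover $|u_b|\leq\sup|H_b|\leq C|b|$, so by convexity $u$ is uniformly Lipschitz on $\R^m$.

Hence $g_t=u_{b+ta}-u_{ta}$ lies in the space $\D$ of the line $u_{ta}$. For this regular line, the equation $i\partial g\wedge\dbar g\wedge\Omega^n=0$ says that $V_ag_t=\dot g_t$, which is real. So $g_0=u_b$, and therefore $H_b$, is invariant under the flow of $\operatorname{Im}V_a$. Thus the Poisson bracket of $H_a$ and $H_b$ vanishes, and $[V_a,V_b]=0$.
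\end{proof}

\section{Lines along which the K-energy is affine.}

For a bounded $\omega$-psh function $v$, with $\omega_v=\omega+i\ddbar v$, the K-energy is
$$
K(v)=\int_X\log\frac{\omega_v^n}{\omega^n}\,\omega_v^n+\bar S\,\E(v)-\E^{\Ric}(v),\qquad
\E^{\Ric}(v)=\sum_{j=0}^{n-1}\int_Xv\Ric\omega\wedge\omega_v^j\wedge\omega^{n-1-j}.
$$
Here $\bar S$ is a constant, and the first term is $+\infty$ unless $\omega_v^n$ is absolutely continuous; see \cite{BB} and \cite{BDL}. It depends only on $\omega_v$.

\begin{proof}[Proof of Theorem \ref{kenergy}]
Suppose first that $u$ is induced by $V$. On $\Hw$, pulling back by $F_{t/2}$ changes $K$ by a constant times $t$, the constant being given by the Futaki invariant. The same holds for bounded potentials, since $K$ is the greatest lower semicontinuous extension from $\Hw$ for the metric $d_1$, \cite{BDL}, and the flow acts by isometries. So $K(u_t)$ is affine.

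Conversely, assume that $K(u_t)$ is affine. For $r\in(0,r_0]$ and $a\in\R$ put
$$
\mathcal L(t)=\int_X(\Psi^r_{t+a}-u_t)\,\omega_t^n-r\,\E^{\Ric}(u_t).
$$
Let $\Omega^{r,a}$ be the translate of $\Omega^r$ by $a$. Since $\Omega^{n+1}=0$, the form $i\ddbar_\tau\mathcal L$ is the integral over $X$ of $\Omega^{r,a}\wedge\Omega^n\geq0$. On the other hand, \eqref{jensen} and Jensen's inequality give
$$
\int_X(\Psi^r_t-u_t)\,\omega_t^n\leq r\int_X\log\frac{\omega_t^n}{\omega^n}\,\omega_t^n+C.
$$
As $\Psi^r_{t+a}-\Psi^r_t$ is bounded, the convex function $\mathcal L$ lies below an affine function. It is therefore affine, and $\Omega^{r,a}\wedge\Omega^n=0$.

By continuity under decreasing limits, the positive measures $\Omega_j^{r,a}\wedge\Omega^n$ tend to zero locally. By \eqref{schur}, $\Omega^{r_0}_j\geq c(\Psi^{r_0}_j)\,id\tau\wedge d\bar\tau$. So Lemma \ref{strong} applies on every $I$, and almost all $V^r_t$ are holomorphic. Formula \eqref{schur} also gives, for some $\kappa>0$,
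$$
\Omega_j^{r,0}+\Omega_j^{r',a}\geq\kappa\,|V_j(r,t)-V_j(r',t+a)|_\omega^2\;id\tau\wedge d\bar\tau.
$$
In the limit we get $\int_X|V^r_t-V^{r'}_{t+a}|_\omega^2\,\omega_t^n=0$ for almost every $t$. The measure $\omega_t^n$ puts no mass on proper analytic subsets, so $V^r_t=V^{r'}_{t+a}$ for almost every $(r,r',t,a)$. Hence these fields are almost all equal, and by Lemma \ref{strong} they induce $u$.
\end{proof}

{\bf Remark:} By \cite[Theorem 4.2]{B}, along a regular geodesic the form $i\ddbar_\tau K(u_t)$ either vanishes identically or is a metric whose curvature is bounded above by a negative constant. This fails for generalized geodesics, even smooth ones. Indeed, take one of the smooth lines of \cite{DM} on a projective manifold without holomorphic vector fields. Its K-energy is finite, and by Theorem \ref{kenergy} it is not affine. The curvature bound cannot hold, because $\C$ carries no such metric.

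\end{document}
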